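\documentclass[a4paper,10pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\title{Coloring hypergraphs with excluded minors: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hadwiger's problem asks for the largest chromatic number $g(t)$ of a graph without a $K_t$-minor. Steiner extended the problem to hypergraphs and showed that $2g(t)$ colors suffice for every hypergraph without a $K_t$-minor.

We prove this theorem by a short induction that deletes or contracts one hyperedge at a time. The induction gives a stronger statement: there are a coloring of the vertices with only $g(t)$ colors and a family of disjoint pairs of vertices such that every monochromatic hyperedge strictly contains one of the pairs. Recoloring one vertex of each pair yields Steiner's bound. The fractional version follows in the same way.
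\end{abstract}

\maketitle

\section{Preliminaries}

We begin with the few definitions that we need. They agree with those of~\cite{steiner}.

A \emph{hypergraph} $H$ has a finite vertex-set $V(H)$ and a set $E(H)$ of \emph{hyperedges}, which are subsets of $V(H)$ of size at least $2$. A \emph{pair} is a set of size $2$, and $H$ is a \emph{graph} if all its hyperedges are pairs. We write $[k]:=\{1,\ldots,k\}$. A \emph{$k$-coloring} of $H$ is an arbitrary map $c:V(H)\to[k]$. A hyperedge is \emph{monochromatic} if $c$ is constant on it, and $c$ is \emph{proper} if no hyperedge is monochromatic. The least $k$ for which a proper $k$-coloring exists is the \emph{chromatic number} $\chi(H)$.

A set of vertices is \emph{independent} if it contains no hyperedge. The \emph{fractional chromatic number} $\chi_f(H)$ is the least total weight of a non-negative weighting of the independent sets in which the sets containing any given vertex have total weight at least $1$.

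Let $e\in E(H)$. We write $H-e$ for the result of deleting $e$ and keeping all vertices. To \emph{contract $e$ into a vertex $r\in e$}, let $\phi$ be the map on $V(H)$ that sends every vertex of $e$ to $r$ and fixes all other vertices, and define $H/e$ by
$$V(H/e):=(V(H)\setminus e)\cup\{r\},\qquad E(H/e):=\{\phi(f)\mid f\in E(H),\ f\not\subseteq e\}.$$
Up to isomorphism, $H/e$ does not depend on $r$. Both $H-e$ and $H/e$ have fewer hyperedges than $H$.

\section{Introduction}

For an integer $t\ge 2$, let $g(t)$ be the largest chromatic number of a graph without a $K_t$-minor. Hadwiger~\cite{hadwiger} conjectured in 1943 that $g(t)=t-1$. This is true for $t\le 6$, see~\cite{robertson}, but counterexamples for large $t$ have recently been announced~\cite{openai}. Norin and Steiner~\cite{norin} proved that $g(t)=O(t)$; see Postle and Wood~\cite{postlewood} for an explicit constant.

In 2022, Steiner~\cite{steiner} posed the corresponding problem for hypergraphs, with the following notion of a minor.

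\begin{definition}
The \emph{minors} of a hypergraph $H$ are, up to isomorphism, the hypergraphs that arise from $H$ by repeatedly deleting a hyperedge, deleting a vertex together with the hyperedges containing it, or contracting a hyperedge.
\end{definition}

His main theorem says that passing from graphs to hypergraphs at most doubles the number of colors.

\begin{theorem}[Steiner~\cite{steiner}]\label{thm:main}
If $t\ge 2$ and $H$ is a hypergraph without a $K_t$-minor, then $\chi(H)\le 2g(t)$.
\end{theorem}

The proof in~\cite{steiner}, which is the only earlier one we know of, follows a method used by M\'esz\'aros and Steiner~\cite{meszaros} for digraphs; see~\cite{odd} for a similar result on odd minors. It partitions the vertex-set by repeatedly removing a maximal connected $2$-colorable set, and forms an auxiliary graph on the parts. The main work is to show that every inclusion-wise minimal hyperedge lies in one part or meets two adjacent parts. For this, one takes a counterexample meeting the fewest parts and uses it to enlarge the earliest of these parts.

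\medskip

\paragraph{\textbf{New results.}} We give a proof that needs no partition, no auxiliary graph and no extremal choice, and that never mentions connectivity. It rests on the following strengthening of Theorem~\ref{thm:main}, which passes directly from $H/e$ back to $H$.

\begin{theorem}\label{thm:pairs}
Let $t\ge 2$, let $H$ be a hypergraph without a $K_t$-minor, and let $r\in V(H)$. Then there are a $g(t)$-coloring $c$ of $H$ and a family $M$ of disjoint pairs in $V(H)\setminus\{r\}$ such that every monochromatic hyperedge strictly contains a member of $M$.
\end{theorem}

Thus a single matching accounts for all monochromatic hyperedges, and Theorem~\ref{thm:main} follows by moving one vertex of each pair to a second palette. The same induction recovers the fractional bound from~\cite{steiner}. Here $g_f(t)$ denotes the supremum of $\chi_f(G)$ over all graphs $G$ without a $K_t$-minor.

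\begin{proposition}[Steiner~\cite{steiner}]\label{prop:fractional}
If $t\ge 2$ and $H$ is a hypergraph without a $K_t$-minor, then $\chi_f(H)\le 2g_f(t)$.
\end{proposition}

We keep three ideas from~\cite{meszaros,steiner}: discarding non-minimal hyperedges, doubling the palette, and giving two different colors to the new vertices when a hyperedge is absorbed. Growing a connected set from one vertex by adding pairs goes back to Duchet and Meyniel~\cite{duchet}, and our repeated contractions at $r$ are a relative of that process. The contribution of this note is the induction hypothesis in Theorem~\ref{thm:pairs}, which replaces the construction and analysis of the partition by a check on a single contraction.

\medskip

\paragraph{\textbf{Structure of the paper.}} Section~\ref{sec:proofs} contains the proof of Theorem~\ref{thm:pairs}, followed by those of Theorem~\ref{thm:main} and Proposition~\ref{prop:fractional}. None of them uses a result from the literature.

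\section{Proofs of Theorem~\ref{thm:pairs}, Theorem~\ref{thm:main} and Proposition~\ref{prop:fractional}}\label{sec:proofs}

The idea is that contracting a hyperedge of size at least $3$ into $r$ makes at least two vertices disappear. These two vertices are then free to serve as the pair for that hyperedge.

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
We use induction on $|E(H)|$, for all choices of $r$ at once. If $H$ is a graph, take a proper $g(t)$-coloring and $M:=\emptyset$. If $H$ has hyperedges $e\subsetneq f$, then the coloring and the pairs obtained for $H-f$ also work for $H$, since $e$ is monochromatic whenever $f$ is. So assume that $H$ is not a graph and that no hyperedge contains another.

\medskip

\noindent\textbf{Case 1.} \emph{The vertex $r$ lies in a hyperedge $e$ of size at least $3$.}

Contract $e$ into $r$, with contraction map $\phi$. As $H/e$ has no $K_t$-minor, induction provides $c'$ and $M'$ for $H/e$ and $r$. Pick a pair $p\subseteq e\setminus\{r\}$, and put
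$$c:=c'\circ\phi,\qquad M:=M'\cup\{p\}.$$
The members of $M'$ lie in $V(H/e)\setminus\{r\}=V(H)\setminus e$, so the members of $M$ are disjoint and avoid $r$. The hyperedge $e$ strictly contains $p$. If $f\neq e$ is a monochromatic hyperedge of $H$, then $f\not\subseteq e$, so $\phi(f)$ is a monochromatic hyperedge of $H/e$ and strictly contains some $q\in M'$. Since $q\subseteq\phi(f)\setminus\{r\}\subseteq f$ and $|f|\ge|\phi(f)|\ge 3$, also $f$ strictly contains $q$.

\medskip

\noindent\textbf{Case 2.} \emph{The vertex $r$ lies in no hyperedge of size at least $3$.}

As $H$ is not a graph, some other vertex $r'$ lies in such a hyperedge. Take $c$ and $M$ from Case~1, applied to $H$ and $r'$. If a member of $M$ contains $r$, then no hyperedge strictly contains that member, so we may discard it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $V(H)\neq\emptyset$. Take $c$ and $M$ from Theorem~\ref{thm:pairs}, for any $r$, and add $g(t)$ to the color of exactly one vertex of each member of $M$. Suppose that a hyperedge $f$ is monochromatic in the resulting $2g(t)$-coloring. Then all or none of its vertices were recolored. Hence $f$ was monochromatic under $c$, and so it contains a member of $M$. Exactly one vertex of this pair was recolored, a contradiction.
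\end{proof}

This completes the proof of the main theorem. For the fractional version, we replace colors by sets of real numbers.

\begin{proof}[Proof of Proposition~\ref{prop:fractional}]
Put $k:=g_f(t)$. In this proof, let a \emph{coloring} assign to each vertex $v$ a set $c(v)\subseteq[0,k)$ of Lebesgue measure at least $1$, and call a hyperedge $f$ \emph{monochromatic} if $\bigcap_{v\in f}c(v)\neq\emptyset$.

Every graph without a $K_t$-minor has such a coloring with no monochromatic edge. Indeed, given an optimal weighting $w$ of its independent sets, choose disjoint intervals $J_I\subseteq[0,k)$ of lengths $w(I)$ and put $c(v):=\bigcup_{I\ni v}J_I$. Beyond this base case, the proof of Theorem~\ref{thm:pairs} uses only two facts about colorings: a hyperedge contained in a monochromatic one is monochromatic, and $\phi(f)$ is monochromatic under $c'$ whenever $f$ is monochromatic under $c'\circ\phi$. Both remain true. Hence $H$ has a coloring $c$ and a family $M$ of disjoint pairs such that every monochromatic hyperedge contains a member of $M$.

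Translate $c(v)$ by $k$ for exactly one vertex $v$ of each member of $M$, and call the new assignment $\tilde c$. For $x\in[0,2k)$, let $I_x:=\{v\in V(H)\mid x\in\tilde c(v)\}$. All or none of the vertices of $I_x$ had their sets translated. A hyperedge inside $I_x$ would therefore be monochromatic under $c$ without containing a member of $M$, so $I_x$ is independent. Give each independent set $I$ the measure of $\{x\in[0,2k)\mid I_x=I\}$ as its weight. The total weight is $2k$, and the weight of the sets containing a vertex $v$ is the measure of $\tilde c(v)$, which is at least $1$.
\end{proof}

We close with two remarks. First, the excluded minor was used only to color the graph at the base of the induction. As with the proof in~\cite{steiner}, we therefore obtain $\chi(H)\le 2k$ whenever all graphs that are minors of $H$ have chromatic number at most $k$.

Second, the vertex $r$ controls the order of the contractions, and some such control is necessary. Let $A,B,C$ be disjoint triples, and take as hyperedges $A$, $B$, $C$ and all triples meeting each of them. Contracting $A$, $B$, $C$ and then the one remaining triple leaves a single vertex, which needs only one color. Yet the hypergraph has no proper $2$-coloring: each of $A,B,C$ would contain a vertex of color $1$, and these three vertices would form a hyperedge.

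\end{document}
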